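# Elliptic Hurwitz Cycles in the Chow Ring

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $A^*(\overline M_{g,n})$ be the rational Chow ring of the moduli stack of stable pointed complex curves, and let $R^*(\overline M_{g,n})$ be its tautological subring. A *Hurwitz class* is the push-forward to $\overline M_{g,n}$ of the fundamental class of a space of admissible covers with prescribed ramification. Faber and Pandharipande proved that Hurwitz classes with rational target are tautological [FP]. For targets of genus at least 2, the degree is bounded in terms of $g$, so only finitely many classes occur. Targets of genus 1 give infinitely many classes on a single moduli space. The basic examples are the $d$-elliptic classes
$$h_{g,d}\in A^{g-1}(\overline M_g),\qquad g,d\ge 2,$$
defined by the simply branched degree $d$ covers of a varying genus 1 curve.

Graber and Pandharipande found a non-tautological bielliptic class of codimension 11 on $\overline M_{2,20}$ [GP]. Van Zelm proved that $h_{g,2}$ is not tautological for $g\geq 12$ [Z]. Write
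$$\Delta(q)^2=q^2\prod_{m\ge1}(1-q^m)^{48}=\sum_d a_dq^d.$$
Lian extended van Zelm's theorem to every degree $d$ with $a_d\neq0$ [L4].

Less is known in the other direction. The whole Chow ring of $\overline M_g$ is tautological for $g\le7$ [CL1]. In genus 10 and 11, the bielliptic class is known to be tautological after restriction to $M_g$ [CL2]. Lian asked whether the classes $h_{g,d}$ are tautological [L1]. He also conjectured that $\sum_d h_{g,d}q^d$ is a quasimodular form with coefficients in the Chow group, and proved this for $g=2,3$ [L2]. The parallel conjecture for abelian varieties [GL] has recently been proved in cohomology (see [GGI], [Y]). Lian's conjecture predicts that the $h_{g,d}$ span a finite dimensional space, although the Chow groups of moduli spaces of curves can be infinite dimensional.

Three results are proved here, all modulo rational equivalence on the compactified spaces.

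1. For every $g$ and $n$, the Hurwitz classes of all degrees and all target genera span a finite dimensional subspace of $A^*(\overline M_{g,n})$ (Theorem 1).
2. Every Hurwitz class with target of genus 1 and codimension at most 10 is tautological. The bound is sharp. In particular, $h_{g,d}$ is tautological for all $d$ when $g\le 11$, and the bielliptic class is tautological if and only if $g\le11$ (Theorem 3).
3. In genus 12, the class $h_{12,d}-a_dh_{12,2}$ is tautological. Hence $h_{12,d}$ is tautological if and only if $a_d=0$ (Theorem 4).

Lian's conjecture itself is not proved. Modularity is obtained only modulo tautological classes and boundary classes built from Hurwitz classes of smaller codimension (Theorem 2).

The method is as follows. Present a genus 1 curve as a double cover $E\to\mathbf P^1$. Any cover $C\to\mathbf P^1$ induces a double cover $\widetilde C\to C$, which splits exactly when the map lifts to $E$. Pixton's relations for the curve $\widetilde C$ weight split and non-split double covers differently. They therefore express the split locus in terms of other classes. After pull-back to a space of admissible covers of $\mathbf P^1$ and push-forward to moduli, this expression relates elliptic Hurwitz classes of different degrees.

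The transport of a rational equivalence through a space of admissible covers is a technique of [P]. The boundary calculus used below follows [SZ] and [L3]. A reduction from large degree to smaller degree for the Gromov–Witten invariants of a fixed hypersurface appears in [FL]. The leading coefficients of our relations are computed with the wall-crossing theorem of [CK].

## 1. Hurwitz classes

The letter $M$ denotes a finite product $\prod_w\overline M_{g_w,n_w}$. Its tautological classes are the sums of exterior products of tautological classes. They are spanned by the *decorated strata*, the push-forwards of monomials in $\kappa$ and $\psi$ classes under the gluing maps $\xi_\Gamma$.

An *elliptic Hurwitz stack* $\mathcal H$ parametrizes a stable $r$-pointed curve $E$ of genus 1 together with connected admissible covers $C_w\to E$. The genera $g_w$ and the degrees $d_w$ are fixed. Every point of the $r$ marked fibers is labelled and has a fixed ramification order. There is no other ramification away from the nodes. Twisted covers [ACV] are used throughout, so $\mathcal H$ is smooth and proper, and the target map $\delta:\mathcal H\to\overline M_{1,r}$ is flat.

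Some of the labelled points are declared to be *markings*. Forgetting the others gives a map $\phi:\mathcal H\to M$. The class
$$\eta=\phi_*[\mathcal H]$$
is an *elliptic Hurwitz class* of total degree $\sum_w d_w$. The class $h_{g,d}$ is normalized by dividing by the number of labellings.

The *weight* of a labelled point of ramification order $m$ is $m$ if the point is a marking, and $m-1$ otherwise. Points of positive weight are *special*. If some marked fiber has no special point, then $\eta=0$. Such stacks will be ignored. By the Riemann–Hurwitz formula, the codimension of $\eta$ is
$$c=\sum_w(g_w-1)+\sum_{\text{marked fibers}}(\text{total weight}-1).\tag{1}$$

The *type* $\tau$ of $\eta=\eta_\tau$ records the special points of each $C_w$, their orders, which of them are markings, and their distribution among the fibers. It does not record the degrees. There are finitely many types on each $M$. A special point is *ordinary* if it is an unmarked simple ramification point and is the only special point of its fiber. A type is *simple* if all its ramification points are ordinary.

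Let $V(M)$ be the span of the elliptic Hurwitz classes on $M$, and let $V_D(M)$ be the span of those of total degree at most $D$. Let $W(M)$ be the span of the classes
$$\xi_{\Gamma*}(\eta\times\alpha).$$
Here $\eta$ is an elliptic Hurwitz class on the factors indexed by a set of vertices of $\Gamma$, and $\alpha$ is tautological on the remaining factors. We require that $\Gamma$ have an edge or that the set omit a vertex. The set may be empty, so $W(M)$ contains $R^*(M)$. Superscripts denote codimension.

Every $\eta$ occurring in $W^c(M)$ either has codimension less than $c$, or has codimension at most $c$ and fewer factors than $M$. The main proofs are inductions on these two numbers.

A second kind of stack is needed. A *mixed Hurwitz stack* parametrizes:

- a stable pointed curve $P$ of genus 0, with four distinguished marked points $p_1,\dots,p_4$;
- an admissible double cover $E\to P$ branched at the $p_i$;
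- a connected admissible cover $f:C\to P$ of positive genus, unramified over the $p_i$;
- a finite, possibly empty, collection of connected admissible covers $C_w\to E$.

All discrete data are fixed and all points over marked points are labelled, as before. The map $\phi$ now records $C$ and the $C_w$. The fiber product of the twisted covers gives an admissible double cover $\widetilde C\to C$ branched at the points of the fibers $f^{-1}(p_i)$.

The *graph* of a point of either kind of stack consists of the dual graphs of all the curves, including $\widetilde C$, with their maps, genera, degrees, orders and labels. Let $\mathcal H_\gamma$ be the closure of the locus with graph $\gamma$. It may be reducible. The graph $\gamma$ is *interior* if:

- the source curves become smooth pointed curves in $M$;
- $E$ has a smooth component $E_0$ of genus 1;
- every source component of positive genus lies over $E_0$, or over its image $P_0\subset P$.

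The *degree* of an interior graph is the total degree of these components, where a degree over $P_0$ is counted with a factor $\frac12$. Under specialization, non-interior graphs remain non-interior and the degree does not increase.

**Lemma 1.** *Let $u:\mathcal H\to X$ be a source map, the target map, or one of the maps to spaces of double covers used in Sections 4 and 5. Let $\beta$ be a decorated stratum of $X$ with support $Y$. Then $u^*\beta\cap[\mathcal H_\gamma]$ is represented in $A_*(\mathcal H_\gamma\cap u^{-1}Y)$ by a linear combination of cycles $[\mathcal H_{\gamma'}]$.*

**Lemma 2.** *Let $\mathcal H$ be an elliptic or mixed Hurwitz stack.*

*(i) If $\gamma$ is not interior, then $\phi_*[\mathcal H_\gamma]\in W(M)$.*

*(ii) If $\gamma$ is interior of degree $D$, then $\phi_*[\mathcal H_\gamma]\in W(M)+V_D(M)$.*

*(iii) If $\mathcal H$ is mixed and $\beta$ is a tautological class on the moduli space of $C$ with all its labelled points, then $\phi_*(\beta\cap[\mathcal H])\in W(M)$.*

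The two lemmas are proved in Appendices A and B.

## 2. A relation among double covers

Fix $g,k\ge1$ and $n\geq 0$ with $2g-2+n>0$. Let $\mathcal R$ be the stack of admissible double covers $\widetilde C\to C$ of curves
$$[C,x_1,\dots,x_n,b_1,\dots,b_{2k}]\in\overline M_{g,n+2k},$$
branched at the $b_i$, with a chosen point $\tilde x_j$ over each $x_j$. It is smooth, and flat over $\overline M_{g,n+2k}$. Its strata are indexed by the dual graphs of the covers, and are decorated by the $\kappa$ and $\psi$ classes of $C$.

Let $\mathcal R^{rt}\subset\mathcal R$ be the preimage of $M_{g,n}$. On this open set, $C$ has a smooth component $C_0$ of genus $g$. We call $C_0$ *split* if its preimage consists of two copies of $C_0$. Let $Z\subset\mathcal R$ be the closure of the split locus.

Consider the codimension $k$ locus where $C$ consists of $C_0$ and $k$ rational tails, each carrying two of the $b_i$ and no other marking. There the cover is étale over $C_0$. Let $\Sigma'$ be the closure of the non-split part. The closure of the split part is a union of loci
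$$\Sigma_\epsilon,\qquad \epsilon\in\{\pm1\}^n/\pm1,$$
where $\epsilon_j$ records the sheet containing $\tilde x_j$. Write $\Sigma$ for the locus with all $\epsilon_j$ equal.

**Lemma 3.** *If $2k\ge2g+n$, there is a relation $S=T+B$ in $A^k(\mathcal R)$ with the following properties.*

*(i) $T$ is pulled back from $R^k(\overline M_{g,n+2k})$.*

*(ii) $B$ is a combination of decorated strata disjoint from $\mathcal R^{rt}$.*

*(iii) $S-[\Sigma]$ is a combination of decorated strata which lie in $Z$ and contain no component of any $\Sigma_\epsilon$.*

*Proof.* We use Pixton's relations, in the form of [PPZ]. They hold in the Chow ring by Janda's theorem [J]. For $A\subset\{1,\dots,n\}$ and $3k>\tilde g-1+|A|$, they give a vanishing sum of decorated strata in $A^k(\overline M_{\tilde g,n})$. Only the undecorated terms are needed. If $\Gamma$ has $k$ edges, the coefficient of $\xi_{\Gamma*}(1)/|\mathrm{Aut}\,\Gamma|$ is the coefficient of $\prod_v\zeta_v^{g(v)-1}$ in
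$$2^{-h^1(\Gamma)}\prod_{j\in A}\zeta_{v(j)}\prod_{\text{edges }vv'}(60\zeta_v\zeta_{v'}-84),\qquad \zeta_v^2=1.\tag{2}$$

The curve $\widetilde C$ has genus $\tilde g=2g-1+k$. The inequality becomes $2k>2g-2+|A|$, which holds for every $A$. Sum the relations over all $A$ of even cardinality, and pull back by the map $\mathcal R\to\overline M_{\tilde g,n}$ given by $(\widetilde C,\tilde x_1,\dots,\tilde x_n)$.

Expand the result into decorated strata of $\mathcal R$ in two steps. First restore the forgotten points of $\widetilde C$ by the usual comparison formulas. Then apply the excess intersection formula [SZ, Theorem 4.9].

At a general point of $\Sigma'$ or $\Sigma_\epsilon$, the curve $\widetilde C$ has $k$ conjugate pairs of nodes. These undecorated strata arise only from undecorated graphs with $k$ edges, one from each pair. There are $2^k$ choices of edges, and each intersection is transverse.

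For $\Sigma'$, the stable graph has one vertex of genus $2g-1$ and $k$ loops. Formula (2) gives $(-12)^k$.

For $\Sigma_\epsilon$, the graph has two vertices of genus $g$ joined by $k$ edges. The edge factor is $-24$ when $\zeta_1=\zeta_2$ and $-144$ when $\zeta_1=-\zeta_2$. Hence (2) gives
$$(-12)^k+(-1)^{g-1}(-72)^k\prod_{j\in A}\epsilon_j.\tag{3}$$

Over each stable graph of $C$ occurring in $\mathcal R^{rt}$, there is exactly one graph of covers for which $C_0$ is not split. Indeed, the graph of $C$ is a tree, and each tail contains at most one $x_j$. Subtracting the pull-back of a tautological class therefore cancels all the non-split terms meeting $\mathcal R^{rt}$. The remaining terms meeting $\mathcal R^{rt}$ lie in $Z$.

The subtraction also removes the first summand of (3). The coefficient of $\Sigma_\epsilon$ becomes
$$(-1)^{g-1}(-144)^k\sum_{|A|\text{ even}}\ \prod_{j\in A}\epsilon_j .$$
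This is nonzero exactly when all the $\epsilon_j$ are equal. Dividing by the nonzero value proves the lemma. ∎

Now let $n=0$ and $g\geq 2$. Give the points $b_i$ infinitesimal weight in the sense of [H], so that they may coincide. Let $\mathcal R^{lt}$ be the stack of square roots
$$L^2\cong\mathcal O\Big(\sum b_i\Big)$$
on twisted curves over Hassett's space, constructed as in [AJ]. It is smooth and proper. Contracting rational tails, and twisting $L$ by them, gives a map $\rho:\mathcal R\to\mathcal R^{lt}$.

A stratum of $\mathcal R^{lt}$ is specified by the coincidences among the $b_i$ and by the dual graph of the double cover normalized over the $b_i$. Let $\Sigma^{lt}=\rho(\Sigma)$. Over $M_g$, this is the locus where $\sum b_i=2D$ and $L\cong\mathcal O(D)$ for some divisor $D$.

**Lemma 4.** *If $k\ge g$, then $[\Sigma^{lt}]=T'+B'$. Here $T'$ is pulled back from a tautological class on Hassett's space, and $B'$ is a combination of decorated strata lying over $\overline M_g\setminus M_g$.*

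*Proof.* Apply $\rho_*$ to Lemma 3. Up to a constant degree, the restriction of $\rho$ to a normalized stratum is a union of connected components of a flat base change of Hassett's reduction map. Integration over the contracted tails produces polynomials in $\kappa$, $\psi$ and the divisors $\{b_i=b_j\}$. Thus $\rho_*T$ and $\rho_*B$ have the stated forms.

The class $\rho_*S$ is supported on $\rho(Z)=\Sigma^{lt}$, which has pure codimension $k$. The map $\rho$ is an isomorphism over the general points of $\Sigma^{lt}$. Hence $\rho_*S=[\Sigma^{lt}]$. ∎

## 3. Removing ramification

Let $\tau$ be a type on $M$ of codimension $c$ which is not simple. Choose a ramification point $x$ which is not ordinary, and let its order be $m+1$. Form a new type $\tau'$ by lowering the order of $x$ to $m$, making $x$ a marking, and adding an ordinary point on the same curve.

The type $\tau'$ lives on a product $M'$ with the same number of factors. It has codimension $c-1$ if $x$ was already a marking, and $c$ otherwise. Let
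$$\Phi:A^*(M')\to A^*(M)$$
be multiplication by $\psi_x$ followed by push-forward. Lemmas 1 and 2 give
$$\Phi(V_D(M'))\subset W(M)+V_D(M).\tag{4}$$

Let $\nu(\tau)$ be the number of special points which are not ordinary. Then $\nu(\tau')=\nu(\tau)$.

**Lemma 5.** *For fixed degrees $d_w$,*
$$\Phi(\eta_{\tau'})\equiv a\,\eta_\tau+\sum_{\nu(\tau'')<\nu(\tau)}a_{\tau''}\,\eta_{\tau''}\pmod{W(M)},\qquad a>0 .$$

*Proof.* Let $q$ be the image of $x$. On the Hurwitz stack of $\tau'$,
$$m\,\psi_x=\delta^*\Big(\frac1{12}\delta_{irr}+\sum_{q\in I}\delta_{0,I}\Big)-m\,\Xi .\tag{5}$$
Here $\psi_x$ is pulled back from $M'$. The divisor $\Xi$ is the pull-back of the locus where $x$ lies on a rational tail with no other marking.

The non-interior divisors in (5) push forward into $W(M)$. The interior divisors with $|I|\ge3$ are contracted. It remains to consider interior divisors with $I=\{q,q'\}$.

On such a divisor, the component $C_x$ containing $x$ is rational and has one node. Let $m'$ be the ramification order at this node, and let $\ell$ be the order of twisting of the target node. The coefficient in (5) is $\ell$ if $C_x$ carries another marking, and $\ell(1-m/m')$ otherwise. There are three cases.

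- If $C_x$ contains no other special point, then $m'=m$ and the coefficient vanishes.
- If its only other special point is an ordinary one, then $m'=m+1$. The divisor contributes a positive multiple of $\eta_\tau$.
- Otherwise $x$ merges with another special point which is not ordinary, and $\nu$ decreases. ∎

Order types first by $\nu$, and then by the sum of the orders of the special points which are not ordinary. Both $\tau'$ and the $\tau''$ precede $\tau$. Repeated use of Lemma 5 therefore ends with simple types.

## 4. Lowering the degree

**Lemma 6.** *Let $\eta$ have simple type and total degree $D$. Suppose one of its source curves has genus $g$, $n$ markings and degree $d$, with $8d\ge2g+n$. Then $\eta\in W(M)+V_{D-1}(M)$.*

*Proof.* Let $r$ be the number of marked fibers of $\eta$, and put $k=4d$. Define a mixed Hurwitz stack $\mathcal H$ as follows.

The curve $P$ carries $p_1,\dots,p_4$, points $q_1,\dots,q_r$ corresponding to the marked fibers, and $k$ further points. Let $q_j^\pm\in E$ be the points over $q_j$. The chosen source curve is replaced by a genus $g$ cover $f:C\to P$ of degree $2d$. Its special points lie over the $q_j$ prescribed by the type, and it is also simply branched over the $k$ further points. The other source curves cover $E$ as before, with their special points over the $q_j^+$. The dimension of $\mathcal H$ is $r+k+1$.

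The fibers $f^{-1}(p_i)$ contain $2k$ points $b_i$ in all. We take $b_1$ over $p_1$. A marking $x$ over $q_j$ has the preferred lift $(x,q_j^+)\in\widetilde C$. These data define a map $u:\mathcal H\to\mathcal R$.

Let $\pi:M^+\to M$ add a marking to $C$. Let $\phi^+:\mathcal H\to M^+$ take $b_1$ as this marking, and let $\psi$ be its cotangent class. Apply the operator
$$\pi_*\big(\psi\cdot\phi^+_*u^*(-)\big)$$
to the relation of Lemma 3. By Lemmas 1 and 2, the images of $T$ and $B$ lie in $W(M)$. So does the image of $S$.

Represent $u^*S$ by a combination of strata of dimension $r+1$ in $u^{-1}Z$. Let $\mathcal H^{top}\subset\mathcal H$ be the open set of interior graphs of degree $D$. The strata not meeting $\mathcal H^{top}$ contribute to $W(M)+V_{D-1}(M)$, again by Lemmas 1 and 2. The other strata will be evaluated as cycles.

Contracting rational components gives a proper map $\mathcal H^{top}\to\mathcal G$. A point of $\mathcal G$ consists of:

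- a smooth double cover $E_0\to P_0$ with ordered branch points;
- maps from the smooth pointed source curves, of full degree, satisfying the prescribed incidences of the markings;
- orderings of the divisors $f^*p_i$.

The map $\phi^+$ factors through $\mathcal G$.

The image of $u^{-1}Z$ lies in the locus where $f$ lifts to $E_0$. A point of this locus is determined, up to finitely many choices, by the modulus of $E_0$ and the positions of $r$ points on $E_0$. The locus thus has dimension at most $r+1$. The push-forward of $u^*S$ is therefore a well-defined cycle, which can be computed where the $r$ points are general.

At such a point, the $b_i$ coincide in $k$ distinct pairs, away from the markings. The stack $\mathcal G$ is smooth there, and the $k$ differences $b_i-b_j$ are part of a system of local coordinates. Nearby, $u$ factors through $\mathcal G$ and is transverse to the loci $\Sigma_\epsilon$. The degree of $\mathcal H^{top}\to\mathcal G$ is a fixed number of labellings. By Lemma 3(iii), the cycle is a positive multiple of the preimage of $\Sigma$.

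On this preimage, a lift of $f$ sends each marking to the prescribed point $q_j^+$. The covers of $E_0$ are then exactly those defining $\eta$. The point $b_1$ moves freely on $C$, and it determines the involution of $E_0$. The cycle therefore pushes forward to a positive multiple of $\pi^*\eta$. Since
$$\pi_*(\psi\cdot\pi^*\eta)=(2g-2+n)\,\eta,$$
the lemma follows. ∎

We now prove that $V^c(M)$ is finite dimensional, by induction on $c$ and then on the number of factors. The case $c=0$ is trivial. The induction hypothesis shows that $W^c(M)$ is finite dimensional.

Call a type $\tau$ on $M$ *reducible* if there is a finite dimensional space $U$ such that
$$\eta_\tau\in U+V_{D-1}(M)$$
for all choices of degrees, where $D=\sum d_w$. Types of codimension less than $c$ are reducible by induction. Simple types of codimension $c$ are reducible by Lemma 6, which applies to all but finitely many choices of degrees. By Lemma 5, inclusion (4), and induction on the order of Section 3, all types of codimension $c$ are reducible.

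There are finitely many types on $M$. A single finite dimensional space $U$ therefore satisfies
$$V^c_D(M)\subset U+V^c_{D-1}(M)$$
for every $D$. Hence $V^c(M)\subset U$. Targets of other genera were discussed in the introduction.

**Theorem 1.** *For every $g$ and $n$, the Hurwitz classes of all degrees, ramification profiles and target genera span a finite dimensional subspace of $A^*(\overline M_{g,n})$. In particular, the classes $h_{g,d}$, $d\ge2$, span a finite dimensional subspace of $A^{g-1}(\overline M_g)$.*

## 5. The $d$-elliptic classes

Fix $k\ge g\ge2$, and write $W=W^{g-1}(\overline M_g)$. The relations among the $h_{g,d}$ modulo $W$ will now be computed.

Let $X\subset\mathbf P^N$ be a nonsingular complete intersection of degrees $l_1,\dots,l_s$, with hyperplane class $H$. Define $\mu_j$ by
$$I=\sum_{j\ge0}z^j\,\frac{\prod_a\prod_{i=1}^{l_aj}(l_aH+i\hbar)}{\prod_{i=1}^j(H+i\hbar)^{N+1}},\qquad \sum_{j\ge1}z^j\mu_j(\hbar)=[\hbar I-\hbar]_+ .$$
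The bracket keeps the nonnegative powers of $\hbar$. Ciocan-Fontanine and Kim [CK, Theorem 1.6] prove the following equality in the Chow group of the space of $0^+$-stable quasimaps to $X$:
$$[Q_{g}(X,k)]^{vir}=\sum_{m\ge0}\frac1{m!}\sum_{k_0+j_1+\dots+j_m=k}\mathsf c_*\Big(\prod_{i=1}^m ev_i^*\mu_{j_i}(-\psi_i)\cap[\overline M_{g,m}(X,k_0)]^{vir}\Big).\tag{6}$$
The map $\mathsf c$ contracts rational tails and replaces the $i$-th marking by a base point of length $j_i$. Let $\mathcal Q(X)\subset Q_g(X,k)$ be the open set where the domain is smooth and the underlying map is nonconstant.

Embed $\mathbf P^1$ as a conic $\{G=0\}\subset\mathbf P^2$. For $t\in M_{0,4}$, let $G_t$ be a quadratic form cutting out the corresponding four points. The double cover is
$$E_t=\{G=0,\ y^2=G_t\}\subset\mathbf P^3 .$$
Consider the squaring map
$$\sigma:\{(C,L,y):0\ne y\in H^0(L)\}\longrightarrow\{(C,L,s):0\neq s\in H^0(L^2)\},$$
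where $C$ is smooth of genus $g$ and $\deg L=k$. Both stacks are smooth. The form $G_t$ maps $\mathcal Q(\mathbf P^1)$ to the second stack, and the fiber product is $\mathcal Q(E_t)$.

The obstruction theories of the two quasimap spaces fit into a distinguished triangle with $R\pi_*[L\xrightarrow{2y}L^2]$, the tangent complex of $\sigma$. Functoriality of virtual classes [BF] gives
$$[\mathcal Q(E_t)]^{vir}=\sigma^![\mathcal Q(\mathbf P^1)]^{vir}.\tag{7}$$
After the zeros of $s$ are ordered, the image cycle of $\sigma$ becomes a positive multiple of $[\Sigma^{lt}]$.

For $2e+m=k$, let $\mathcal H_{e,m}$ be the mixed Hurwitz stack of simply branched genus $g$ covers $f:C\to P$ of degree $e$, with $m$ additional moving points on $C$. Take the $b_i$ to be the $4e$ points over $p_1,\dots,p_4$ together with the additional points, each counted twice. This defines a map
$$v:\mathcal H_{e,m}\to\mathcal R^{lt}.$$
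The interior graphs form an open subset of $\mathcal H_{e,m}$ which is proper over $\mathcal Q(\mathbf P^1)\times M_{0,4}$.

The stack $\mathcal Q(\mathbf P^1)$ has the expected dimension $2g-2+k$, and the conic has $[\hbar I-\hbar]_+=2z$. By (6), the cycle $[\mathcal Q(\mathbf P^1)]^{vir}\times[M_{0,4}]$ is the push-forward of a combination $\sum a_{e,m}[\mathcal H_{e,m}]$.

Let $\phi^i:\mathcal H_{e,m}\to\overline M_{g,1}$ record $(C,b_i)$, and let $\pi:\overline M_{g,1}\to\overline M_g$ be the forgetful map. Use Lemma 1 to represent
$$\Theta=\sum_{e,m}a_{e,m}\sum_{i=1}^{2k}\phi^i_*\,v^*[\Sigma^{lt}]\ \in A_{2g-1}(\overline M_{g,1})$$
by strata. Let $\Theta^{int}$ be the cycle contributed by the interior strata. Lemmas 1, 2 and 4 show that $\pi_*(\psi\,\Theta)\in W$. The non-interior strata also contribute to $W$. Hence
$$\pi_*(\psi\,\Theta^{int})\in W.\tag{8}$$

It remains to find $\Theta^{int}$. Since $E_t$ contains no rational curve, the degree of the underlying map of a quasimap is locally constant. So $\mathcal Q(E_t)$ is proper over $M_g$, also as $t$ varies. The interior terms push forward to a cycle on $M_{g,1}\times M_{0,4}$, supported where $C$ covers $E_t$ with degree at most $k/4$.

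This support has dimension $2g-1$, and each of its components dominates $M_{0,4}$. The cycle is therefore determined by its restriction to a general $t$. By (7), the restriction is a nonzero multiple of the push-forward to $M_{g,1}$ of
$$c_1(L)\cap[\text{universal curve over }\mathcal Q(E_t)]^{vir}.$$
The multiple depends only on $k$.

Apply (6) to $E=E_t$. Here $I=I_0+I_1H/\hbar$, with
$$I_0=\sum_{j\ge0}\binom{2j}{j}^2z^j,\qquad \sum_j z^j\mu_j(-\psi)=-(I_0-1)\psi+I_1H .$$
The space of degree $d$ maps from smooth genus $g$ curves to $E$ is generically smooth of the expected dimension. Fix one such map up to translation, and a general point $x\in C$. The corresponding fiber of the space of $m$-pointed stable maps is $E\times C[m]$, where $C[m]$ is the Fulton–MacPherson configuration space.

On this fiber,
$$c_1(L|_x)=H_x+\sum_i j_i\,[x_i=x].$$
The class $H$ has degree 4 along $E$ and degree $4d$ along $C$. We integrate each summand against the right side of (6), and sum over $m$ and the $j_i$ with weight $z^{\sum j_i}$.

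By the dilaton equation, summing over the insertions $-(I_0-1)\psi$ in the presence of $\ell$ other points gives the factor $I_0^{-(2g-2+\ell)}$. By the divisor equation, the summand $H_x$ then contributes $4\Psi$, where
$$\Psi=\sum_{\ell\ge0}\frac{(4dI_1)^\ell}{\ell!}\,I_0^{-(2g-2+\ell)}=I_0^{2-2g}\,e^{4dI_1/I_0}.$$

Put $\theta=z\,d/dz$. In the remaining summands, one point is held over $x$ and carries the insertion $-(\theta I_0)\psi+(\theta I_1)H$. Suppose there are $\ell$ further insertions of $H$. The divisor equation evaluates $H$ at the fixed point to $4(4d)^\ell$, and $\psi$ to $4\ell(4d)^{\ell-1}$. The contribution is
$$4\sum_{\ell\ge0}\frac{I_1^\ell}{\ell!}\,I_0^{-(2g-1+\ell)}\Big((4d)^\ell\,\theta I_1-\ell(4d)^{\ell-1}\,\theta I_0\Big)=4\Psi\,\theta(I_1/I_0).$$

Let $Q=ze^{I_1/I_0}$. After including the factor $z^{4d}$ for the map itself, the two contributions add up to $4I_0^{2-2g}Q^{4d}\,\theta\log Q$. Thus $\Theta^{int}$ is a nonzero multiple of
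$$\sum_d\ [z^k]\big(I_0^{2-2g}\,Q^{4d}\,\theta\log Q\big)\ \pi^*h_{g,d}.$$
By (8),
$$[z^k]\Big(I_0^{2-2g}\,\theta\log Q\,\sum_{d\ge2}h_{g,d}\,Q^{4d}\Big)\in W\qquad\text{for all }k\ge g.\tag{9}$$

These relations are solved by Jacobi's inversion formulas [BB, Chapter 2]. With $\vartheta_2=\sum_{j\in\mathbb Z}Q^{(j+1/2)^2}$ and $\vartheta_3=\sum_{j\in\mathbb Z}Q^{j^2}$,
$$16z=\frac{\vartheta_2^4}{\vartheta_3^4},\qquad I_0=\vartheta_3^2,\qquad \theta\log Q=\frac1{(1-16z)I_0^2}.$$
Let $\lambda$ be a linear functional on $A^{g-1}(\overline M_g)$ vanishing on $W$, and set $F(q)=\sum_d\lambda(h_{g,d})q^d$. Relation (9) says that
$$F(Q^4)=p(z)\,(1-16z)\,\vartheta_3^{4g}$$
for a polynomial $p$ of degree less than $g$.

The right side is a homogeneous polynomial of degree $g$ in $\vartheta_2^4$ and $\vartheta_3^4$. As a series in $Q$, it is a modular form of weight $2g$ for $\Gamma_0(4)$. Hence $F(e^{2\pi i\tau})$ is modular for $\Gamma^0(4)$. It is also invariant under $\tau\mapsto\tau+1$, and these transformations generate $SL_2(\mathbb Z)$. Finally, $F=O(q^2)$, so $F$ is divisible by $\Delta^2$.

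**Theorem 2.** *Modulo $W^{g-1}(\overline M_g)$, the series $\sum_d h_{g,d}q^d$ is $\Delta^2$ times a cycle-valued modular form of weight $2g-24$ for $SL_2(\mathbb Z)$. In particular, $h_{g,d}\in W^{g-1}(\overline M_g)$ for all $d$ when $g\le11$.*

## 6. Low codimension

Let $\eta$ be an elliptic Hurwitz class on $M$ of codimension $c\le10$. We prove that $\eta$ is tautological, by induction on $c$ and then on the number of factors. The case $c=0$ is trivial. By the induction hypothesis, $W^c(M)=R^c(M)$. The operator $\Phi$ preserves tautological classes, so Lemma 5 reduces the proof to simple types.

*Suppose first that $M$ has several factors.* Let $J$ be the set of fibers containing markings of at least two source curves. Let $J_w\subset J$ consist of those containing a marking of $C_w$. If some $J_w$ is empty, the map from $C_w$ can be translated independently, and $\eta=0$.

Otherwise, keep only $C_w$ and the fibers of its special points. The resulting Hurwitz stack defines a class
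$$\eta_w\in A^{c_w+|J_w|}(\overline M_{g_w,n_w}\times\overline M_{1,J_w}),$$
where $c_w\ge0$ is given by (1). The same formula shows that
$$c=\sum_{w'}(c_{w'}+|J_{w'}|)-|J|\ \ge\ c_w+|J_w|$$
for each $w$, since every element of $J$ lies in some $J_{w'}$ with $w'\neq w$. In particular, $|J_w|\le10$.

For $s\le10$, the Chow ring of $\overline M_{1,s}$ is tautological [Be], and $\overline M_{1,s}$ has the Chow–Künneth generation property [CL1]. The diagonal of $\overline M_{1,J_w}$ is therefore a sum $\sum\beta_i\times\beta_i'$ of products of tautological classes. Hence
$$\eta_w=\sum_i\phi_*(\delta^*\beta_i)\times\beta_i' .$$
Each $\phi_*(\delta^*\beta_i)$ has codimension at most $c$ and lives on a single factor. By Lemmas 1 and 2 and the induction hypothesis, it is tautological. So $\eta_w$ is tautological.

Pull the Hurwitz stacks of the $C_w$ back to $\overline M_{1,J}$. They are flat over this base, and the stack defining $\eta$ maps with constant generic degree onto their fiber product. Thus $\eta$ is a multiple of the push-forward to $M$ of $\prod_w\eta_w$, and is tautological.

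*Suppose next that $M=\overline M_{g,n}$.* A marking which is alone in its fiber can be removed, since adding it amounts to a forgetful pull-back. The markings are then partitioned into fibers $N_1,\dots,N_s$ with $|N_i|\ge2$, and
$$c=g-1+\sum_i(|N_i|-1).$$
Join the points of each $N_i$ by a trivalent tree of rational curves. When $|N_i|=2$, simply identify the two points. This defines a gluing map
$$\xi:\overline M_{g,n}\to\overline M_{c+1}.$$
Let $d$ be the degree of $\eta$. By Theorem 2 and the induction hypothesis, $h_{c+1,d}$ is tautological. So is $\xi^*h_{c+1,d}$.

By Appendices A and B, this pull-back is congruent modulo $W(M)$ to a sum over interior strata. On an interior stratum, the genus $g$ component covers $E_0$ with degree $d$, and each attached tree is contracted to a point of $E_0$. Each interior term is therefore a multiple of an elliptic Hurwitz class of codimension $c$ in which every $N_i$ lies in one fiber. By (1), its type is that of $\eta$. Hence
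$$\xi^*h_{c+1,d}\equiv a\,\eta\pmod{W(M)} .$$

To see that $a>0$, retain the modulus of $E_0$ and intersect over $M_{g,n}\times M_{1,1}$. Only interior strata occur there, and the intersection is proper by (1).

The intersection contains every cover of the type of $\eta$. Indeed, for each $i$, attach a rational tail to the target at the image of $N_i$. Over it, glue a rational curve of degree $|N_i|$, unramified at the nodes, to the points of $N_i$, and copies of the tail to the other points of the fiber. Then let these rational curves degenerate to the chosen trees. The multiplicities of a proper intersection are positive [Fu, Proposition 7.1], so $a>0$. This completes the induction.

The class $h_{g,2}$ has codimension $g-1$ and is not tautological for $g\ge12$ [Z]. We have therefore proved the following.

**Theorem 3.** *Every elliptic Hurwitz class of codimension at most 10 is tautological in the Chow ring, and the bound 10 is sharp. In particular, $h_{g,d}\in R^{g-1}(\overline M_g)$ for all $d$ when $g\le11$. The bielliptic class on $\overline M_g$ is tautological if and only if $g\le11$.*

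Theorem 3 gives $W^{11}(\overline M_{12})=R^{11}(\overline M_{12})$. In genus 12, the modular form of Theorem 2 has weight 0 and is constant.

**Theorem 4.** *For every $d\ge2$, the class $h_{12,d}-a_d\,h_{12,2}$ is tautological. Hence $h_{12,d}$ is tautological if and only if $a_d=0$.*

## Appendix A. Pull-backs of strata

This appendix proves Lemma 1. The point is that all multiplicities depend only on graphs, and not on the irreducible components of the strata. Compare [SZ], [L3] and [L4, Section 3].

Let $D$ be the bottom curve, $E$ or $P$. Near a point where $D$ has $s$ nodes, the boundary of $\mathcal H$ is given by $t_1\cdots t_s=0$ in local coordinates [ACV]. Let $\ell_i$ be the least common multiple of the ramification orders over the $i$-th node. A node of order $m$ over it has smoothing parameter $t_i^{\ell_i/m}$, up to a unit.

We work on the smooth stack of covers with a chosen contraction of their graph onto $\gamma$. It maps onto $\mathcal H_\gamma$ with constant degree.

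Each local branch of a stratum of $X$ is cut out by smoothing parameters and, for $\mathcal R^{lt}$, by differences $b_i-b_j$. Each of these functions pulls back to zero, or to a unit times a monomial in the $t_i$. The graph determines the exponents. It also determines which branches belong to the given stratum of $X$, because it includes the dual graph of $\widetilde C$.

Expand the intersection of these divisors, replacing each self-intersection by the corresponding normal class. The refined pull-back becomes a sum of strata in $u^{-1}Y$, multiplied by polynomials in $\psi$ classes. The coefficients depend only on graphs.

It remains to remove the decorations. By the comparison formulas for forgetful and reduction maps, the $\kappa$ and $\psi$ classes may be replaced by those of the fully labelled components, up to terms on smaller strata. These classes are constant multiples of pull-backs of $\kappa$ and $\psi$ classes of components of $D$ [SZ, Lemma 3.9]. In genus 0 and 1, such classes are combinations of boundary strata. The multiplicities of their flat pull-backs are products of the $\ell_i$. Induction on the dimension of the stratum finishes the proof. All rational equivalences used take place inside $\mathcal H_\gamma\cap u^{-1}Y$.

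The same argument computes the pull-back of a Hurwitz class by a gluing map. The only difference is that each stratum carries a choice of source nodes corresponding to the glued edges. Appendix B applies to these strata without change.

## Appendix B. Push-forwards of strata

This appendix proves Lemma 2.

*Rational targets.* Let $\mathcal K$ be a Hurwitz stack over $\overline M_{0,r}$, with all labelled points kept as markings. We claim that its class in $M\times\overline M_{0,r}$ is tautological.

For a connected source, the push-forward to $M$ is tautological by [FP]. The diagonal of $\overline M_{0,r}$ is a sum of products of strata. The class in the product is therefore determined by the push-forwards to $M$ of the pull-backs of strata. Over a proper stratum, the covers are glued from covers with smaller $r$, so induction applies. For several source curves, flatness over $\overline M_{0,r}$ shows that the class is the product of the classes for the individual curves.

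*Elliptic Hurwitz stacks.* Up to constant degree, a stratum is a product of Hurwitz stacks over the components of $E$. At most one component has genus 1. The others contribute tautological classes. Forgetting points does not contract a component of positive genus, so the push-forward has the form $\xi_{\Gamma*}(\eta\times\alpha)$. It lies in $W(M)$ unless the graph is interior. In the interior case, $\eta$ has the degree of the graph. This proves (i) and (ii).

*Mixed Hurwitz stacks.* A stratum again factors, up to constant degree, over the components $P_v$ of $P$. The gluing of the sheets of $\widetilde C$ at the nodes selects a fixed proportion of the finitely many twisted structures, so it affects only the constant. Let $E_v$ be the preimage of $P_v$. If $E_v$ is disconnected, all targets are rational. Otherwise, $E_v$ has genus $h\le1$.

For each component of $C$ over $P_v$, the graph specifies whether the map lifts to $E_v$. If it does, the graph also specifies the images of the labelled points and nodes under the two lifts. Such a component is thus a cover of $E_v$ with fixed discrete data. The class of the covers which do not lift is the class of all covers of $P_v$, minus the classes of those which do.

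The factor at $P_v$ is therefore a linear combination of fiber products
$$\mathcal K\times_{\overline M_{0,r}}\mathcal B\times_{\overline M_{h,r'}}\mathcal K' .$$
Here $\mathcal K$ parametrizes covers of $P_v$, $\mathcal K'$ parametrizes covers of $E_v$, and $\mathcal B$ parametrizes the double covers $E_v\to P_v$. The stacks $\mathcal K$ and $\mathcal K'$ are flat over their bases. Both $\mathcal K$ and $\mathcal B$ have rational target.

By the first step, the class of the fiber product is a sum of terms $\alpha\times\phi_*\delta^*\beta$. Here $\alpha$ is tautological, $\beta\in R^*(\overline M_{h,r'})$, and $\phi,\delta$ are the maps from $\mathcal K'$. Lemma 1 and the second step now give (i) and (ii).

In (iii), no lifting condition is imposed on $C$. The same decomposition applies with $C$ in the factor $\mathcal K$. The class on that factor is tautological, so the push-forward lies in $W(M)$.

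## References

[ACV] D. Abramovich, A. Corti and A. Vistoli, *Twisted bundles and admissible covers*, Comm. Algebra 31 (2003).

[AJ] D. Abramovich and T. Jarvis, *Moduli of twisted spin curves*, Proc. Amer. Math. Soc. 131 (2003).

[BF] K. Behrend and B. Fantechi, *The intrinsic normal cone*, Invent. Math. 128 (1997).

[Be] P. Belorousski, *Chow rings of moduli spaces of pointed elliptic curves*, thesis, University of Chicago, 1998.

[BB] J. Borwein and P. Borwein, *Pi and the AGM*, Wiley, 1987.

[CL1] S. Canning and H. Larson, *On the Chow and cohomology rings of moduli spaces of stable curves*, arXiv:2208.02357.

[CL2] S. Canning and H. Larson, *The bielliptic locus in genus 11*, arXiv:2209.09715.

[CK] I. Ciocan-Fontanine and B. Kim, *Quasimap wall-crossings and mirror symmetry*, Publ. Math. IHÉS 131 (2020).

[FP] C. Faber and R. Pandharipande, *Relative maps and tautological classes*, J. Eur. Math. Soc. 7 (2005).

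[FL] H. Fan and Y.-P. Lee, *Towards a quantum Lefschetz hyperplane theorem in all genera*, Geom. Topol. 23 (2019).

[Fu] W. Fulton, *Intersection theory*, Springer, 1984.

[GGI] L. García, F. Greer and A. Iribar López, *Symplectic Noether–Lefschetz modularity*, arXiv:2611.37860.

[GP] T. Graber and R. Pandharipande, *Constructions of nontautological classes on moduli spaces of curves*, Michigan Math. J. 51 (2003).

[GL] F. Greer and C. Lian, *Modularity of $d$-elliptic loci with level structure*, with an appendix by N. Sweeting, arXiv:2411.00957.

[H] B. Hassett, *Moduli spaces of weighted pointed stable curves*, Adv. Math. 173 (2003).

[J] F. Janda, *Relations on $\overline M_{g,n}$ via equivariant Gromov–Witten theory of $\mathbf P^1$*, Algebr. Geom. 4 (2017).

[L1] C. Lian, *The class of the $d$-elliptic locus in genus 2*, arXiv:1907.08991.

[L2] C. Lian, *$d$-elliptic loci in genus 2 and 3*, arXiv:2004.06768.

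[L3] C. Lian, *The $\mathcal H$-tautological ring*, Selecta Math. 27 (2021).

[L4] C. Lian, *Non-tautological Hurwitz cycles*, Math. Z. 301 (2022).

[P] R. Pandharipande, *A geometric construction of Getzler's elliptic relation*, Math. Ann. 313 (1999).

[PPZ] R. Pandharipande, A. Pixton and D. Zvonkine, *Relations on $\overline M_{g,n}$ via 3-spin structures*, J. Amer. Math. Soc. 28 (2015).

[SZ] J. Schmitt and J. van Zelm, *Intersections of loci of admissible covers with tautological classes*, Selecta Math. 26 (2020).

[Y] H. Yao, *Cohomological modularity of Noether–Lefschetz cycles on $\mathcal A_g(N)$*, arXiv:2611.37619.

[Z] J. van Zelm, *Nontautological bielliptic cycles*, Pacific J. Math. 294 (2018).
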